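\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{Set-Up}
\newtheorem*{convention*}{Convention}

\newcommand{\D}{\Delta}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbb{H}}

\begin{document}

\title{Hodge modules, $L^2$ sections and the Schwarz lemma}
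\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The proof of the Iitaka conjecture over abelian varieties \cite{CP,HPS} rests on a metric form of positivity for direct images of relative canonical bundles \cite{PT,HPS}. One ingredient is an extension principle. If $f\colon Y\to X$ is a projective surjection of complex manifolds, then a section of $f_\ast\omega_{Y/X}$ over the regular values of $f$ extends to $X$ exactly when it is locally square integrable. Schnell and Yang \cite{SY} established the same principle for the lowest Hodge piece of a polarized Hodge module. In this note we give a short proof of their theorem, in which the Schwarz lemma takes the place of the asymptotic theory of the Hodge metric.

Let $\cM$ be a polarized pure Hodge module with strict support on a complex manifold $X$, the support being all of $X$. Write $F_p\cM$ for the first nonzero step of its Hodge filtration. Take any closed analytic subset $Z\subsetneq X$ such that $\cM$ is smooth on $U=X\setminus Z$, and denote by $j\colon U\hookrightarrow X$ the inclusion. The bundle $E=F_p\cM|_U$ carries the Hodge metric $h$.

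\begin{mainthm}[Schnell--Yang]\label{thm:main}
Restriction to $U$ maps $F_p\cM$ isomorphically onto the subsheaf of $j_\ast E$ formed by the sections $\sigma$ for which $\abs{\sigma}_h^2$ is Lebesgue integrable near each point of $Z$.
\end{mainthm}

In classical terms, $E$ is the smallest nonzero Hodge subbundle of a polarized variation of Hodge structure $\cV$ on $U$. When $Z$ is a simple normal crossing divisor, the theorem says that a section of $E$ is locally $L^2$ if and only if it belongs to Deligne's lattice $\cV^{>-1}$. As in \cite{SY}, the optimal $L^2$ extension theorem \cite{Blocki,GZ} turns Theorem~\ref{thm:main} into a positivity statement, whose terms are recalled in \S\ref{sec:positivity}.

\begin{maincor}[Schnell--Yang]\label{cor:mep}
The sheaf $F_p\cM$ has a singular hermitian metric extending $h$, with semi-positive curvature and with the minimal extension property.
\end{maincor}

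The proof of Theorem~\ref{thm:main} in \cite{SY} extends $L^2$ sections by making the monodromy unipotent on a finite cover and then constructing a frame of $E$ with controlled norms. This requires Schmid's nilpotent orbit theorem, limit mixed Hodge structure and norm estimates \cite{Schmid}. The opposite inclusion is deduced from the several-variable norm estimates of Cattani, Kaplan and Schmid \cite{CKS}. Shentu and Zhao \cite{SZ1,SZ2} prove more general statements, allowing singular spaces, twists and complex variations. They too use the limit mixed Hodge structure and the several-variable estimates. Related results on Archimedean zeta functions are obtained in \cite{DLY} from the polarization on nearby and vanishing cycles.

Here is the idea of our proof. On $E$, the Hodge metric coincides with the polarization, which is \emph{flat}. The norm of a section of $E$ can therefore be computed from its coefficients in Deligne's frame, without knowing how the Hodge filtration degenerates. This shows at once that sections of $j_\ast E\cap\cV^{>-1}$ are $L^2$. For the converse, Fubini's theorem leaves us with an $L^2$ section $\sigma$ on a punctured disk. By the Schwarz lemma, its coefficients are bounded by $\abs{\sigma}_h$ times a power of $\abs{\log r}$, where $r$ is the distance to the puncture. So they have at most simple poles. Flatness now expands $\abs{\sigma}^2_h$ in terms $r^a\abs{\log r}^b$ with $b\geq0$, and such a term is integrable only for $a>-2$. We thus gain a small power of $r$, which outweighs the logarithm lost earlier and removes the pole.

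Several ingredients are borrowed. The reduction to normal crossings is the one in \cite{SY}. The Schwarz lemma for period maps is due to Griffiths and Schmid \cite{GS}; we include a proof along the lines of \cite{Simpson,SS}. The expansion of the flat form on $E$ in powers of a logarithm is familiar from Wang's work on Calabi--Yau degenerations \cite{Wang}. What seems to be new is that these last two facts together suffice: no finite cover, orbit theorem, weight filtration or adapted frame enters the argument. Like \cite{SY,SZ1}, we quote Saito's formulas for the sheaf $F_p\cM$. Saito's theory does itself depend on \cite{Schmid,CKS}, but the formulas serve only to identify the sheaf and say nothing about the metric. Every estimate needed for Theorem~\ref{thm:main} is proved below.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:proofs} contains the proofs. The heart of the matter is Proposition~\ref{prop:disk}.

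\begin{convention*}
All $\mathcal{D}$-modules are left modules. We write $\D$ for the unit disk, $\bH$ for the half-plane $\real z<0$, and $\mu$ for Lebesgue measure. The letter $C$ denotes a positive constant that may change from line to line.
\end{convention*}

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard.

\subsection{Variations of Hodge structure}\label{sec:vhs}
By a \emph{VHS} of weight $w$ we mean a flat complex vector bundle $(\cV,\nabla)$ with a flat hermitian form $Q$ and a smooth $Q$-orthogonal decomposition $\cV=\bigoplus_k\cV^{k,w-k}$, subject to two conditions.
\begin{enumerate}
\item The subbundles $F^k\cV=\bigoplus_{l\geq k}\cV^{l,w-l}$ are holomorphic, and $\nabla F^k\cV\subseteq\Omega^1\otimes F^{k-1}\cV$.
\item The form $h=\bigoplus_k(-1)^{q-k}Q|_{\cV^{k,w-k}}$ is positive definite, where $q$ is the largest integer with $F^q\cV\neq0$.
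\end{enumerate}
A polarized rational variation gives such data, and $h$ is its Hodge metric. Put $E=F^q\cV=\cV^{q,w-q}$. We have normalized the sign of $Q$ so that
\begin{equation}\label{eq:flat}
\abs{\sigma}_h^2=Q(\sigma,\sigma)\qquad\text{for every section $\sigma$ of $E$.}
\end{equation}

Sorting $\nabla$ by its effect on the index $k$ gives the usual decomposition $\nabla=D+\theta+\theta^\ast$. Here $D$ is a connection that preserves $h$ and each $\cV^{k,w-k}$, the Higgs field $\theta$ is an operator-valued $(1,0)$-form lowering $k$ by one, and $\theta^\ast$ is its $h$-adjoint.

\subsection{The Schwarz lemma}
We need the distance-decreasing property of period maps \cite[Corollary 3.17]{Schmid} in the following form. The proof is Ahlfors' maximum principle argument, as used in \cite[\S2]{Simpson} and \cite{SS}.

\begin{lemma}\label{lem:schwarz}
For every VHS on $\bH$ there is a constant $m$ such that all nonzero flat sections $v$ satisfy
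\[
\abs[\big]{d\log\abs{v}_h}\leq\frac{m}{\abs{\real z}}.
\]
\end{lemma}

\begin{proof}
Write $\theta=A\,dz$. Give endomorphisms the inner product $\langle A_1,A_2\rangle=\tr(A_1A_2^\ast)$ and put $u=\abs{A}^2$. The graded components of the equation $[D_z+A,D_{\bar z}+A^\ast]=0$ give $D_{\bar z}A=0$ and $[D_{\bar z},D_z]=[A,A^\ast]$. Hence $\partial_zu=\langle D_zA,A\rangle$ and
\[
\partial_{\bar z}\partial_zu=\abs{D_zA}^2+\bigl\langle[[A,A^\ast],A],A\bigr\rangle
=\abs{D_zA}^2+\abs[\big]{[A,A^\ast]}^2.
\]
Let $G$ act on $\cV^{k,w-k}$ as the scalar $-k$. Its norm $c=\abs{G}$ is constant, and $[G,A]=A$, so that $u=\langle G,[A,A^\ast]\rangle\leq c\,\abs{[A,A^\ast]}$. By the Cauchy--Schwarz inequality, we get
\[
c^2\,\partial_{\bar z}\partial_z\log u\geq c^2\,\abs[\big]{[A,A^\ast]}^2/u\geq u\qquad\text{wherever $u>0$.}
\]

Suppose that $u(z_0)>0$. Take $0<\rho<\abs{\real z_0}$ and set $\tau=\rho^2-\abs{z-z_0}^2$. On the disk $\tau\geq0$, the function $\tau^2u$ has an interior maximum. At that point,
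\[
u\leq c^2\,\partial_{\bar z}\partial_z\log u\leq-2c^2\,\partial_{\bar z}\partial_z\log\tau=2c^2\rho^2/\tau^2.
\]
Thus $\rho^4u(z_0)\leq\max\tau^2u\leq2c^2\rho^2$. Letting $\rho\to\abs{\real z_0}$, we find $\abs{A}\leq\sqrt2\,c/\abs{\real z}$ on $\bH$. Finally, a flat section satisfies $Dv=-(\theta+\theta^\ast)v$, and therefore $\abs{d\log\abs{v}_h}\leq2\abs{A}$.
\end{proof}

\subsection{Deligne's lattice}\label{sec:deligne}
Let $\cV$ be a VHS on $U=(\D^\ast)^\ell\times\D^{n-\ell}$, with coordinates $s_1,\dots,s_n$. Pass to the universal cover by setting $s_k=e^{z_k}$ with $z_k\in\bH$ for $k\leq\ell$, and let $V$ be the space of flat sections there. The polarization is a constant hermitian form $Q$ on $V$, whereas the Hodge norm $\abs{v}_{h,z}$ depends on the point $z$. Sections of $\cV$ are the $V$-valued functions on the cover that are multiplied by the monodromy operator $T_k$ under $z_k\mapsto z_k+2\pi i$.

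The eigenvalues of $T_k$ have modulus one, by Borel's argument \cite[Lemma 4.5]{Schmid}. Indeed, fix the other variables and let $v$ be an eigenvector with eigenvalue $\lambda$. Then $\abs{\lambda}=\abs{v}_{h,z_k}/\abs{v}_{h,z_k+2\pi i}$, and by Lemma~\ref{lem:schwarz} this ratio tends to $1$ as $\real z_k\to-\infty$.

So $T_k=e^{2\pi iR_k}$ for a unique operator $R_k$ with eigenvalues in $(-1,0]$. These operators commute, since $R_k$ is a polynomial in $T_k$. Every holomorphic section of $\cV$ can then be written uniquely as
\[
\sigma=s^Rg,\qquad s^R=s_1^{R_1}\cdots s_\ell^{R_\ell}=e^{z_1R_1+\dots+z_\ell R_\ell},
\]
with $g\colon U\to V$ holomorphic and single-valued. \emph{Deligne's lattice} $\cV^{>-1}$ consists of the sections for which $g$ extends holomorphically across $s_1\cdots s_\ell=0$; see \cite{Deligne}. The Jordan form shows that the matrix entries of $s_k^{\pm R_k}$ are linear combinations of the functions
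\begin{equation}\label{eq:entries}
s_k^{\pm\alpha}(\log s_k)^b,\qquad -1<\alpha\leq0,\quad b\in\mathbb{Z}_{\geq0}.
\end{equation}

\subsection{Hodge modules}
Let $\cM$, $p$, $Z$ and $j\colon U\hookrightarrow X$ be as in the introduction, and let $\cV$ be the VHS $\cM|_U$. We use the following description of $F_p\cM$, from \cite[(3.18.2), Theorem 3.21]{Saito90} and \cite{Saito91}.

\begin{thm}[Saito]\label{thm:saito}
One has $p=-q$, and $F_p\cM$ is a torsion-free coherent extension of $E=F^q\cV$, hence a subsheaf of $j_\ast E$.
\begin{enumerate}
\item If $Z$ is a simple normal crossing divisor, then $F_p\cM=j_\ast E\cap\cV^{>-1}$.
\item Let $f\colon\tilde X\to X$ be a projective morphism of complex manifolds that is an isomorphism over $U$, with $f^{-1}(Z)$ a simple normal crossing divisor. Then $\cV$ extends to a polarized Hodge module $\tilde\cM$ with strict support $\tilde X$, and
\[
F_p\cM\otimes\omega_X=f_\ast(F_p\tilde\cM\otimes\omega_{\tilde X})\qquad\text{inside $j_\ast(E\otimes\omega_U)$.}
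\]
\end{enumerate}
\end{thm}

\subsection{Metric positivity}\label{sec:positivity}
This subsection is needed only for Corollary~\ref{cor:mep}. We follow the terminology of \cite{HPS}. A \emph{singular hermitian metric} $h$ on a torsion-free coherent sheaf $\mathcal F$ is a measurable family of hermitian norms, with values in $[0,\infty]$, on the fibers over the locally free locus. It must be finite and definite almost everywhere. It has \emph{semi-positive curvature} if $\log\abs{\xi}_{h^\ast}$ is plurisubharmonic for every local holomorphic section $\xi$ of the dual bundle.

Let $B\subset\mathbb{C}^n$ be the unit ball, where $n=\dim X$. The \emph{minimal extension property} asks for a nowhere dense closed analytic set $Z$, off which $\mathcal F$ is locally free, such that the following holds. Whenever $B$ is embedded in $X$ with $0\notin Z$, each unit vector $v$ in the fiber at $0$ admits a section $\sigma\in H^0(B,\mathcal F)$ with
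\begin{equation}\label{eq:mep}
\sigma(0)=v,\qquad\int_{B\setminus Z}\abs{\sigma}_h^2\,d\mu\leq\mu(B).
\end{equation}

\begin{thm}[{Guan--Zhou \cite[Theorem 2.2]{GZ}}]\label{thm:GZ}
Let $Z\subset B$ be a closed analytic subset with $0\notin Z$, and let $(E,h)$ be a Nakano semi-positive hermitian bundle on $B\setminus Z$. For each unit vector $v\in E_0$, some $\sigma\in H^0(B\setminus Z,E)$ satisfies \eqref{eq:mep}.
\end{thm}

This applies to $E=F^q\cV$, which is Nakano semi-positive by Griffiths' curvature formula \cite[Lemma 7.18]{Schmid}.

\section{Proofs}\label{sec:proofs}

\begin{setup}
We keep the notation of Theorem~\ref{thm:main}, with $n=\dim X$ and $\cV=\cM|_U$. Let $\mathcal L\subseteq j_\ast E$ be the subsheaf of sections that are locally $L^2$ near $Z$. By Theorem~\ref{thm:saito}, $F_p\cM$ is also a subsheaf of $j_\ast E$, and Theorem~\ref{thm:main} is the equality $\mathcal L=F_p\cM$.
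\end{setup}

\subsection{Proof of Corollary \ref{cor:mep}}
Grant Theorem~\ref{thm:main} for the moment. It extends the section in Theorem~\ref{thm:GZ} to a section of $F_p\cM$ on $B$, which gives the minimal extension property.

For the curvature, we follow the idea in \cite{HPS} of bounding the dual metric by means of $L^2$ extension. Let $\xi$ be a section of $(F_p\cM)^\ast$ near a point of $Z$. Choose coordinates centered there, such that $\xi$ is defined on the ball of radius $3$ and the $s_1$-axis is not contained in $Z$. There is a closed polydisk $P\subset B$ centered at $0$, of radius $\epsilon$ in $s_1$, such that $K=P\cap\{\abs{s_1}=\epsilon\}$ misses $Z$.

Let $x\in P\setminus Z$, and let $v\in E_x$ be a unit vector. Minimal extension on the ball of radius $2$ about $x$ gives $\sigma\in H^0(B,F_p\cM)$ with $\sigma(x)=v$ and $\int_B\abs{\sigma}_h^2\,d\mu\leq4^n\mu(B)$. Since $\abs{\xi}_{h^\ast}$ is bounded near $K$, the mean value inequality bounds the holomorphic function $\xi(\sigma)$ on $K$, independently of $x$ and $v$. The maximum principle in $s_1$ gives the same bound for $\xi(v)$. So $\abs{\xi}_{h^\ast}$ is locally bounded near $Z$.

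The function $\log\abs{\xi}_{h^\ast}$ is plurisubharmonic off $Z$ because $E$ is semi-positive, and it therefore has a plurisubharmonic extension across $Z$. The resulting value of $\abs{\xi}^2_{h^\ast}$ at $x\in Z$ is the limit of its averages over small balls about $x$. This is a semi-definite hermitian form in $\xi$, which by local boundedness depends only on $\xi(x)$. The duals of these forms give the required extension of $h$. \qed

\subsection{Proof of Theorem \ref{thm:main}: first half}\label{sec:first}
We reduce the whole theorem to normal crossings, and then the inclusion $\mathcal L\subseteq F_p\cM$ to dimension one.

\smallskip
\textbf{Step 1.} The statement is local on $X$, so Hironaka's theorem provides a morphism $f\colon\tilde X\to X$ as in Theorem~\ref{thm:saito}(2). Let $\tilde{\mathcal L}$ be the sheaf of locally $L^2$ sections of $E$ on $\tilde X$. The measure $\abs{\sigma}_h^2\,d\mu$ attached to an $E$-valued form $\sigma\otimes ds_1\wedge\dots\wedge ds_n$ on $U$ does not depend on the coordinates. As $f$ is proper, it follows that
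\[
\mathcal L\otimes\omega_X=f_\ast(\tilde{\mathcal L}\otimes\omega_{\tilde X}).
\]
By Theorem~\ref{thm:saito}(2), it is enough to prove $\tilde{\mathcal L}=F_p\tilde\cM$. We may thus assume that $X=\D^n$ and $U=(\D^\ast)^\ell\times\D^{n-\ell}$, and compare stalks at the origin. By Theorem~\ref{thm:saito}(1), what has to be shown is this:
\begin{equation}\label{eq:goal}
\text{a section $\sigma=s^Rg$ of $E$ is $L^2$ near $0$}\iff\text{$g$ is holomorphic at $0$.}
\end{equation}

\textbf{Step 2.} Suppose that $\sigma$ is $L^2$ near $0$. After shrinking and rescaling the polydisk, it is $L^2$ on $U$. By Fubini's theorem, its restriction to $\D^\ast\times\{s'\}$ is $L^2$ for almost every $s'=(s_2,\dots,s_n)$. For such $s'$, Proposition~\ref{prop:disk} below shows that $s_2^{R_2}\cdots s_\ell^{R_\ell}g(s_1,s')$ is holomorphic at $s_1=0$, and hence so is $g(s_1,s')$.

The coefficients of the negative powers of $s_1$ in the Laurent series of $g$ are therefore holomorphic functions of $s'$ that vanish almost everywhere. So they are zero. The same applies to $s_2,\dots,s_\ell$, and thus $g$ is holomorphic on $\D^n$.

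\subsection{$L^2$ sections on the punctured disk}
It remains to supply the one-variable statement used in Step 2.

\begin{prop}\label{prop:disk}
Let $\cV$ be a VHS on $\D^\ast$, and let $\sigma=s^Rg$ be a holomorphic section of $E$ with $\int_{\D^\ast}\abs{\sigma}_h^2\,d\mu<\infty$. Then $g$ is holomorphic at $0$.
\end{prop}

\begin{proof}
Write $s=e^z$ with $0\leq\im z<2\pi$, and put $r=\abs{s}$ and $L=-\log r=\abs{\real z}$. We work in the region $L\geq1$, and give $V$ the fixed norm $\norm{v}=\abs{v}_{h,-1}$.

\smallskip
\emph{The pole is at most simple.} Integrating Lemma~\ref{lem:schwarz} from $-1$ to $z$, first vertically and then horizontally, gives $\norm{v}\leq e^{2\pi m}L^m\abs{v}_{h,z}$ for all $v\in V$. By \eqref{eq:entries}, the operator norm of $s^{-R}$ is also bounded by a constant times a power of $L$. Since $g=s^{-R}\sigma$, there is an $N$ with
\begin{equation}\label{eq:lower}
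\norm{g(s)}\leq CL^N\abs{\sigma(s)}_h.
\end{equation}
As $rL^N$ is bounded, $sg$ is square integrable near $0$. An isolated singularity of a square integrable holomorphic function is removable, because the powers of $s$ are orthogonal on circles and the negative ones are not $L^2$. Hence $sg$ is holomorphic at $0$.

\smallskip
\emph{Integrability gains a power of $r$.} By Fubini's theorem, we can fix a ray $\arg s=\text{const}$ on which
\begin{equation}\label{eq:ray}
\int_0^1\abs{\sigma}_h^2\,r\,dr<\infty.
\end{equation}
Truncate the Laurent series of $g$ to write $g=g_0+O(r^3)$, with $g_0$ a Laurent polynomial. By \eqref{eq:entries}, we have $\norm{s^Rg_0}=O(r^{-2})$ and $\norm{s^R(g-g_0)}=O(r^2)$. Now use \eqref{eq:flat}. Since $Q$ is constant, we obtain along the ray
\[
\abs{\sigma}_h^2=Q(s^Rg_0,s^Rg_0)+O(1)=\sum_{a,b}c_{a,b}\,r^aL^b+O(1),
\]
where, again by \eqref{eq:entries}, the sum is finite, with $a\in\mathbb{R}$ and $b\in\mathbb{Z}_{\geq0}$.

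Suppose that some nonzero term has $a\leq-2$. Choose the one with the smallest $a$ and, for this $a$, the largest $b$. Then $\abs{\sigma}_h^2/(r^aL^b)\to c_{a,b}\neq0$ as $r\to0$. Because $b\geq0$, this forces $\abs{\sigma}_h^2\geq C^{-1}r^{-2}$ for small $r$, contrary to \eqref{eq:ray}. So all nonzero terms have $a>-2$, and $\abs{\sigma}_h=O(r^{-1+\delta})$ on the ray for some $\delta>0$.

\smallskip
\emph{The residue vanishes.} Substituting this into \eqref{eq:lower} gives $\norm{sg}=O(r^\delta L^N)$ on the ray. The holomorphic function $sg$ therefore vanishes at $0$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: second half}
We prove the other implication in \eqref{eq:goal}. Let $\sigma=s^Rg$ be a section of $E$ with $g$ holomorphic at $0$. Fix a norm on $V$ and take $0\leq\arg s_k<2\pi$. By \eqref{eq:entries}, there is an $\epsilon>0$ with $\norm{s_k^{R_k}}\leq C\abs{s_k}^{-1+\epsilon}$ for all $k\leq\ell$. Near the origin, \eqref{eq:flat} then gives
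\[
\abs{\sigma}_h^2=Q(s^Rg,s^Rg)\leq C\norm{s^Rg}^2\leq C\abs{s_1\cdots s_\ell}^{-2+2\epsilon}.
\]
The right-hand side is integrable. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The proof of \eqref{eq:goal} uses neither a rational structure nor quasi-unipotence, so it is valid for every polarized complex variation. The restriction to $E$, which enters only through \eqref{eq:flat}, is essential. The variation of weight one on the Tate curve has a single-valued flat section $e$ with $\abs{e}_h^2$ proportional to $L^{-1}$. In its symmetric square, $e^2/s$ has squared norm proportional to $r^{-2}L^{-2}$. This section is $L^2$ near $0$ but does not lie in $\cV^{>-1}$. Such negative powers of $L$ are exactly what flatness excludes on $E$.
\end{remark}

\begin{thebibliography}{CKS86}

\bibitem[B{\l}o13]{Blocki}
Z.~B{\l}ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. \textbf{193} (2013), 149--158.

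\bibitem[CKS86]{CKS}
E.~Cattani, A.~Kaplan and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. (2) \textbf{123} (1986), 457--535.

\bibitem[CP17]{CP}
J.~Cao and M.~P\u{a}un, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. \textbf{207} (2017), 345--387.

\bibitem[Del70]{Deligne}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem[DLY24]{DLY}
D.~Davis, A.~C.~L\H{o}rincz and R.~Yang, \emph{Archimedean zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.

\bibitem[GS69]{GS}
P.~Griffiths and W.~Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. \textbf{123} (1969), 253--302.

\bibitem[GZ15]{GZ}
Q.~Guan and X.~Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. (2) \textbf{181} (2015), 1139--1208.

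\bibitem[HPS18]{HPS}
C.~Hacon, M.~Popa and C.~Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. \textbf{712} (2018), 143--195.

\bibitem[PT18]{PT}
M.~P\u{a}un and S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. \textbf{27} (2018), 211--272.

\bibitem[Sai90]{Saito90}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai91]{Saito91}
M.~Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 509--517.

\bibitem[Sch73]{Schmid}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sim90]{Simpson}
C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

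\bibitem[SS22]{SS}
C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[SY20]{SY}
C.~Schnell and R.~Yang, \emph{Hodge modules and singular hermitian metrics}, arXiv:2003.09064.

\bibitem[SZ21]{SZ1}
J.~Shentu and C.~Zhao, \emph{$L^2$-Dolbeault resolution of the lowest Hodge piece of a Hodge module}, arXiv:2104.04905.

\bibitem[SZ22]{SZ2}
J.~Shentu and C.~Zhao, \emph{Koll\'ar's package for twisted Saito's S-sheaves}, arXiv:2210.04131.

\bibitem[Wan97]{Wang}
C.-L.~Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. \textbf{4} (1997), 157--171.

\end{thebibliography}

\end{document}
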